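# A short proof that the orbits of the Lévy transform are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malric proved that almost every orbit of the Lévy transform is dense in Wiener space. We give a short proof that uses only textbook facts about Brownian motion. We show that the closure of the orbit is stable under stopping paths. We then show that any sequence of Brownian motions in a common filtration with this property is dense.

## 1. Introduction

Let $W$ be the space of continuous paths $w:[0,\infty)\to\mathbb R$ with $w(0)=0$, with the topology of uniform convergence on compact sets. Let $B$ be a Brownian motion. Its iterated Lévy transforms are
$$B^0=B,\qquad B^{n+1}_t=\int_0^t \operatorname{sgn}(B^n_s)\,dB^n_s .$$

**Theorem (Malric).** *Almost surely, $\{B^n:n\ge 0\}$ is dense in $W$.*

### Known proofs

Malric's proof [2] (26 pages) relies on his earlier theorem [1] that the zeros of the iterates are dense in time. It inverts the transform many times and chooses the signs of excursions at each inversion. Some excursions are stacked to build the target path, while others protect what has already been built.

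Brossard and Leuridan [3] (41 pages) gave a modular proof, the simplest previous one that I know. They introduce a finer topology that controls zeros and prove that the inverse maps are almost everywhere continuous for it. They then assemble the target with a resetting lemma, a construction of excursions of prescribed height, and a "jack" lemma that lifts a piece of path.

In a recent preprint, Ling [6] proves the much stronger result that the transform is exact, which implies the theorem. That argument takes Malric's density results and Prokaj's criteria [4, 5] as inputs, and adds delicate entrance estimates.

### What is new

Let $K$ be the closure in $W$ of $\{B^n:n\ge0\}$. Our proof has three steps.

1. $K$ contains the zero path.
2. $K$ contains the stopped paths $B^n_{\cdot\wedge t}$.
3. Any sequence of Brownian motions in a common filtration with property 2 is dense.

Step 1 is known in substance: it corresponds to "planing" in [2] and to the resetting lemma of [3]. The idea of combining recurrence with changes of excursion signs is also due to Malric, and is developed in [3].

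Steps 2 and 3 are new, to my knowledge, and they replace the whole construction of the target. By Step 2, we can watch an iterate for a short time and then cancel its last increment by switching to another iterate. Keeping only the increments that go the right way, we can follow any continuous path.

Signs are therefore used only to make paths flat. The proof needs no density or control of zeros, no continuity properties of sign changes, and no building or protection of excursions.

The proof occupies Sections 2–5. Section 6, which is not needed for the theorem, deduces the conditional version that Malric also states.

## 2. Preliminaries

Write $\|w\|_t=\max_{[0,t]}|w|$ and $\operatorname{osc}_I w=\max_I w-\min_I w$. Put $\operatorname{sgn}0=1$. Let $(\mathcal F_t)$ be the filtration of $B$. All $\sigma$-fields are completed. Define the continuous map $\Lambda:W\to W$ by
$$\Lambda w(t)=w(t)-\min_{[0,t]}w .$$

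We use three classical facts [7, Chapters IV, VI and XII].

* **(F1)** Each $B^n$ is an $(\mathcal F_t)$-Brownian motion, by Lévy's characterization. The sequence $(B^n)_{n\ge0}$ is stationary.
* **(F2)** $B^{n+1}$ is a measurable function of $|B^n|$, and $|B^n|=\Lambda B^{n+1}$. This follows from Tanaka's formula and Skorokhod's lemma.
* **(F3)** Given the absolute value of a Brownian motion, the signs of its excursions are independent fair coin tosses.

**Oscillation.** Between two times $s<u$, the running minimum of $w$ drops by an amount between $0$ and $w(s)-\min_{[s,u]}w$. Hence
$$w(u)-w(s)\le \Lambda w(u)-\Lambda w(s)\le w(u)-\min_{[s,u]}w .$$
So for every compact interval $I$,
$$\operatorname{osc}_I\Lambda w\le \operatorname{osc}_I w. \tag{1}$$

**Recurrence.** For a Borel set $U\subset W$, let $A_U=\{B^n\notin U\text{ for all }n\ge0\}$. This event is contained in $\{B^n\notin U\text{ for all }n>k\}$, which has the same probability by stationarity. With (F2), this gives, for every $k\ge0$,
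$$A_U=\{B^n\notin U\text{ for all }n>k\}\ \text{ a.s.},\qquad\text{so}\qquad A_U\in\sigma(|B^k|). \tag{2}$$

**Lemma (changing signs after time $t$).** *Fix $k\ge0$ and $t\ge0$, and let $\mathcal G=\mathcal F_t\vee\sigma(|B^k|)$. Let $Y$ be a $\mathcal G$-measurable random element of $W$ such that $|Y|=|B^k|$ everywhere and $Y=B^k$ on $[0,t]$. Then for every $C\in\mathcal G$ and every open $U\subset W$,*
$$P(C,\ B^k\in U)=0\quad\Longrightarrow\quad P(C,\ Y\in U)=0 .$$

*Proof.* Let $d$ be the first zero of $B^k$ in $[t,\infty)$. By continuity, $Y=B^k$ on $[0,d]$. By (F1) and the strong Markov property, $B^k_{d+\cdot}$ is a Brownian motion independent of $\mathcal F_d$. So by (F3), given $\mathcal H=\mathcal F_d\vee\sigma(|B^k_{d+\cdot}|)$, the signs of the excursions of $B^k$ after $d$ are independent fair coin tosses. Note that $\mathcal G\subset\mathcal H$.

For any $h,\eta>0$, only finitely many of these excursions exceed $\eta$ in absolute value before time $h$. With positive conditional probability, $B^k$ has the same sign as $Y$ on all of them, and then $\|B^k-Y\|_h\le2\eta$. Hence $P(B^k\in U\mid\mathcal H)>0$ a.s. on $\{Y\in U\}$. Integrating over $C$ gives the claim. ∎

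## 3. Step 1: the zero path

**Proposition 1.** *Almost surely, $0\in K$.*

*Proof.* Let $U$ be open. By (2), we may apply the Lemma with $t=0$, $Y=-|B^k|$ and $C=A_U$. It gives $P(A_U,\ -|B^k|\in U)=0$. Letting $U$ run through a countable base of $W$, we get, almost surely,
$$-\Lambda B^{k+1}=-|B^k|\in K\qquad\text{for all }k\ge0 .$$
By (2) applied to the same base, the paths $B^{k+1}$, $k\ge0$, are a.s. dense in $K$. Since $\Lambda$ is continuous, $-\Lambda$ a.s. maps $K$ into $K$. It therefore suffices to show that $w_m=(-\Lambda)^m w$ tends to $0$ for every $w\in W$.

Fix $h,\eta>0$. Choose $\delta>0$ such that $\operatorname{osc}_{[s,s+\delta]}w<\eta$ for all $s\le h$. By (1), every $w_m$ satisfies the same bound. For $m\ge1$ we have $w_m\le0$. Let $\tau_m\le\infty$ be the first time at which $w_m$ equals $-\eta$. For $s<\tau_m$,
$$w_{m+1}(s)=\min_{[0,s]}w_m-w_m(s)\ge \min_{[0,s]}w_m>-\eta ,$$
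so $\tau_{m+1}\ge\tau_m$. If $\tau_m\le h$, then moreover $w_{m+1}(\tau_m)=0$, so $\tau_{m+1}\ge\tau_m+\delta$. Hence for all large $m$ we have $\tau_m>h$, that is, $\|w_m\|_h<\eta$. ∎

## 4. Step 2: stopped paths

By Step 1, some iterate is nearly flat on a given interval $[t,u]$. We carry this flatness back to $B$ without changing the past.

**Proposition 2.** *For every $m\ge0$ and $t\ge0$, almost surely $B^m_{\cdot\wedge t}\in K$.*

*Proof.* The orbit of $B^m$ is part of the orbit of $B$, so by stationarity we may take $m=0$. Fix $u>t$, $\eta>0$ and $f\in W$. Put
$$V=\{w:\|w-f\|_t<\eta\},\qquad O=\{w:\operatorname{osc}_{[t,u]}w<\eta\},\qquad C=\{B\in V\}\cap A_{V\cap O}.$$
By (2), $C\in\mathcal F_t\vee\sigma(|B^k|)$ for every $k$. We claim that
$$P(C,\ B^k\in O)=0\qquad\text{for all }k\ge0. \tag{3}$$

For $k=0$, this holds by the definition of $C$. Suppose it holds for $k$. Let $Y$ equal $B^k$ on $[0,t]$ and $\operatorname{sgn}(B^k_t)\,|B^k|$ on $[t,\infty)$. By (F2) and (1),
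$$\operatorname{osc}_{[t,u]}Y=\operatorname{osc}_{[t,u]}\Lambda B^{k+1}\le\operatorname{osc}_{[t,u]}B^{k+1}.$$
So $P(C,\ B^{k+1}\in O)\le P(C,\ Y\in O)$, which is zero by the Lemma. This proves (3).

By Proposition 1, almost surely some $B^k$ lies in $O$. So (3) gives $P(C)=0$. In other words, almost surely on $\{B\in V\}$, some $B^n$ lies in $V\cap O$. For this $n$,
$$\|B^n-B_{\cdot\wedge t}\|_u<3\eta .$$
Countably many sets of the form $V$ cover $W$, so such an $n$ exists almost surely. Now let $\eta\to0$ and $u\to\infty$ along sequences. ∎

## 5. Step 3: stopping implies density

This step does not involve the Lévy transform.

**Proposition 3.** *Let $X^0,X^1,\dots$ be Brownian motions started at $0$, all with respect to one filtration $(\mathcal F_t)$. Let $K$ be the closure of $\{X^n:n\ge0\}$ in $W$. Suppose that for every $n$ and $t$, almost surely $X^n_{\cdot\wedge t}\in K$. Then $K=W$ almost surely.*

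*Proof.* Fix $\varphi\in W$ and $h,\varepsilon>0$. Since $W$ is separable, it suffices to prove that
$$P\big(\|X^n-\varphi\|_h\le5\varepsilon\text{ for some }n\big)=1. \tag{4}$$

Cut $[0,h]$ into $q$ equal *blocks*, on each of which $\varphi$ oscillates by at most $\varepsilon$. Cut each block into $m$ equal *steps*. Put $N=qm$, $\delta=h/N$ and $t_j=j\delta$. Let $y_j$ be the value of $\varphi$ at the right end of the block that contains the step $[t_j,t_{j+1}]$.

**Accepting and rejecting increments.** We construct a continuous process $Z$ on $[0,h]$ and random indices $n_0,\dots,n_N$. The index $n_j$ and the path $Z|_{[0,t_j]}$ will be $\mathcal F_{t_j}$-measurable and will satisfy
$$\|X^{n_j}-Z\|_{t_j}\le j\varepsilon/N\quad\text{a.s.} \tag{5}$$
Start with $n_0=0$ and $Z_0=0$. At stage $j$, put
$$\xi_j(s)=X^{n_j}_{t_j+s}-X^{n_j}_{t_j}\quad(0\le s\le\delta),\qquad \Delta_j=\xi_j(\delta).$$

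* If $|Z_{t_j}+\Delta_j-y_j|<|Z_{t_j}-y_j|$, *accept* the increment. Set $Z_{t_j+s}=Z_{t_j}+\xi_j(s)$ for $0\le s\le\delta$, and $n_{j+1}=n_j$.
* Otherwise *reject* it. Keep $Z$ constant on $[t_j,t_{j+1}]$, and let $n_{j+1}$ be the least $n$ such that
$$\|X^n-X^{n_j}_{\cdot\wedge t_j}\|_{t_{j+1}}<\varepsilon/N .$$
Such an $n$ exists a.s. by hypothesis, since $n_j$ takes countably many values.

Both rules look only at paths up to time $t_{j+1}$, so the required measurability is preserved. In the first case $X^{n_j}-Z$ is constant on the step. In the second case $X^{n_j}_{\cdot\wedge t_j}-Z$ is constant on the step. So (5) is preserved too.

**The proposed increments are Brownian.** Each $X^n$ is an $(\mathcal F_t)$-Brownian motion, and $n_j$ is $\mathcal F_{t_j}$-measurable. Splitting according to the value of $n_j$ shows that $\xi_j$ is a Brownian motion on $[0,\delta]$ independent of $\mathcal F_{t_j}$. It is also $\mathcal F_{t_{j+1}}$-measurable. So $\xi_0,\dots,\xi_{N-1}$ have the joint law of the successive increments of a single Brownian motion.

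Let $G$ be the event that

* (a) $\|\xi_j\|_\delta\le\varepsilon$ for all $j$, and
* (b) in every block, both $\sum\Delta_j^+$ and $\sum\Delta_j^-$ exceed $\varepsilon$.

Then $P(G)\to1$ as $m\to\infty$ with $q$ fixed. For (a), this is the uniform continuity of Brownian paths on $[0,h]$. For (b), it is the law of large numbers: each of the $2q$ sums is $\sqrt{h/(qm)}$ times a sum of $m$ independent copies of the positive part of a standard normal variable.

**On $G$, the process $Z$ follows $\varphi$.** We show by induction that $|Z-\varphi|\le\varepsilon$ at the endpoints of the blocks. This holds at time $0$. Suppose it holds at the left end of a block, and let $y$ be the value of $\varphi$ at the right end.

Along the grid points of the block, the distance $|Z_{t_j}-y|$ starts at most $2\varepsilon$ and never increases. Suppose it stayed above $\varepsilon$ up to the right end. By (a), every increment pointing towards $y$ would be accepted, and none would overshoot $y$. By (b), the distance would then fall by more than $\varepsilon$, a contradiction. This completes the induction.

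For $s\in[t_j,t_{j+1}]$ we now have
$$|Z_s-\varphi(s)|\le|Z_s-Z_{t_j}|+|Z_{t_j}-y_j|+|y_j-\varphi(s)|\le\varepsilon+2\varepsilon+\varepsilon .$$
With (5), this gives $\|X^{n_N}-\varphi\|_h\le5\varepsilon$ a.s. on $G$. So the probability in (4) is at least $P(G)$. It does not depend on $m$, so it equals $1$. ∎

**Proof of the Theorem.** By (F1) and Proposition 2, the sequence $X^n=B^n$ satisfies the hypotheses of Proposition 3. ∎

The density of zeros [1] is now a consequence rather than an input. Indeed, the paths that take both signs on a given open time interval form a nonempty open subset of $W$.

## 6. Complement: the conditional version

Malric's preprint [2] ends with the following statement, suggested by Thouvenot. We deduce it for completeness.

**Corollary.** *For every nonempty open $U\subset W$, almost surely $\lim_n P(B\in U\mid B^n)>0$.*

*Proof.* By reverse martingale convergence, the limit is $P(B\in U\mid\mathcal T)$, where $\mathcal T=\bigcap_n\sigma(B^n)$. Let $A\in\mathcal T$ be the event that it vanishes, so that $P(A,\ B\in U)=0$. Suppose that $P(A)>0$, and let $S_k$ be the support of the law of $B^k$ given $A$. We show that $S_0=W$, which is a contradiction.

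Apply the Lemma with $t=0$, $C=A$, $Y=\pm|B^k|$ and the open set $W\setminus S_k$. It gives $\pm\Lambda S_{k+1}\subset S_k$. Since $\Lambda\circ\Lambda=\Lambda$, it follows that $-\Lambda S_n\subset S_1$ for all $n\ge2$. By the Theorem applied to $B^2$, the set $\bigcup_{n\ge2}S_n$ is dense. So $S_1$ contains $-\Lambda W$, the set of all nonpositive paths.

Let $\varphi\in W$ have compact support, and let its zero set be a finite union of nondegenerate intervals. Such paths are dense in $W$. For large $c$, the path
$$v(t)=|\varphi(t)|-c\,\operatorname{Leb}\{s\le t:\varphi(s)=0\}$$
is nonpositive, so $v\in S_1$. Also $\Lambda v=|\varphi|$, and the running minimum of $v$ decreases strictly on each zero interval of $\varphi$.

Take $h$ beyond the support of $\varphi$, and $\eta>0$ small. The event $C=A\cap\{\|B^1-v\|_h<\eta\}$ belongs to $\sigma(|B|)$ and has positive probability. On $C$, the path $|B|=\Lambda B^1$ is within $2\eta$ of $|\varphi|$ on $[0,h]$. It also vanishes somewhere in each zero interval of $\varphi$, because the running minimum of $B^1$ is not constant there.

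On $C$, define $Y=\pm|B|$ by switching sign only at the first zero of $|B|$ in each of these intervals, in such a way that $Y\varphi\ge0$. Off $C$, put $Y=|B|$. Then $\|Y-\varphi\|_h<2\eta$ on $C$, so the Lemma gives $P(A,\ \|B-\varphi\|_h<2\eta)>0$. Hence $\varphi\in S_0$. Since $S_0$ is closed, $S_0=W$. ∎
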